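\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\title{Coarsening arrest without chaos in active and passive binary mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase separation in steady two-dimensional flows is studied analytically, for passive mixtures and for active ones with Stokes feedback. For sharp interfaces we prove that, under strong stirring, any family of non-touching vortex cells with hyperbolic corners supports an exponentially stable emulsion. The corners reverse Ostwald ripening, whereas circular vortices do not. For passive periodic arrays the required stirring is independent of the system size. At finite interface width we prove that a strong cellular flow keeps the domains of a symmetric mixture no larger than its wavelength, for every initial condition.
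\end{abstract}
\maketitle

After a deep quench, a binary fluid splits into domains of two phases. Surface tension drives material from strongly curved interfaces to flatter ones, so that the domains grow until they reach the size of the container~\cite{Bray}. Stirring can interrupt this growth. Simulations find a limiting size set by the Lyapunov exponent in chaotic flows~\cite{chaos}, and close to the Hinze scale in turbulence~\cite{turb}. Berti, Boffetta, Cencini and Vulpiani~\cite{BBCV} reported arrest in active and passive mixtures. In the passive case they also saw it in a frozen turbulent field and in a steady cellular flow, and concluded that local shear, rather than Lagrangian chaos, is responsible. A simulation, however, cannot distinguish arrest from very slow growth. The rigorous results we know concern other outcomes: flows with a short dissipation time homogenize the mixture~\cite{FFIT}, and strong parallel flows make the dynamics of well-prepared data one-dimensional~\cite{shear}.

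In this Letter we prove that steady flows arrest coarsening forever, and we identify a mechanism. A rapidly stirred droplet takes the shape of a streamline. As it fills its vortex it sharpens near the stagnation points and evaporates faster, so that Ostwald ripening is reversed. The closest analogue is the anticoarsening of bubbles confined in pores~\cite{pores}; ripening can also be stopped by chemical reactions or active currents~\cite{active}. Our treatment of large amplitudes adapts ideas from the theory of diffusion with strong drift~\cite{drift}.

The order parameter obeys the Cahn-Hilliard equation in a periodic box,
\begin{equation}
\partial_t\theta+(U\bm u+\bm w)\cdot\nabla\theta=\Gamma\nabla^2\mu,\qquad
\mu=\theta^3-\theta-\xi^2\nabla^2\theta .
\label{ch}
\end{equation}
Here $\bm u=(\partial_y\psi,-\partial_x\psi)$ is smooth and steady. In a {\it passive} mixture $\bm w=0$. In an {\it active} one, $\bm w$ is the incompressible, zero-mean solution of $\nu\nabla^2\bm w-\nabla P=\theta\nabla\mu$; inertia is neglected. The surface tension is $\sigma=2\sqrt2\,\xi/3$.

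When $\xi$ is much smaller than the flow scale $\ell$, the standard description is the advective Mullins-Sekerka problem~\cite{sharp}. Let $\Sigma$ be the interface, $\bm n$ the normal pointing out of the droplets, and $\kappa$ the curvature, positive for a disk. In units of $\ell$ and $4\ell^3/\Gamma\sigma$, the normal velocity is
\begin{equation}
V=\Pe\,\bm u\cdot\bm n+\bm w\cdot\bm n+\partial_n\mu^+-\partial_n\mu^-,\qquad \Pe=\frac{4U\ell^2}{\Gamma\sigma}.
\label{ms}
\end{equation}
Now $\mu^\pm$ are the harmonic extensions of $\kappa$ outside ($+$) and inside ($-$) the droplets. The field $\bm w$ is the Stokes flow driven by the line force $-\chi\kappa\bm n$, with $\chi=4\ell^2/\Gamma\nu$ in the active case and $\chi=0$ in the passive one.

We call {\it cell} a closed topological disk bounded by separatrices and by finitely many (at least one) nondegenerate saddles of $\psi$, with interior angles smaller than $\pi$. Examples are the squares of a cellular flow and the lobes of a figure-eight separatrix in a frozen turbulent field. Our main result is the following.

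\medskip
\noindent{\bf Theorem 1.} {\it Fix $\chi\ge0$ and $n$ disjoint cells of total area $A_c$. There is $\varepsilon>0$ such that every $A\in(A_c-\varepsilon,A_c)$ has a threshold $\Pe_0$ with these properties.

(i) For $\Pe\ge\Pe_0$, Eq.~(\ref{ms}) has a steady state of total area $A$ with one droplet in each cell. All interfaces close to it in the Sobolev space $H^{10}$ and with the same total area converge to it exponentially.

(ii) If $\chi=0$, the $N\times N$ periodic repetition of this state is stable in the same sense in the $N\times N$ box, for every $N$ and with the same $\Pe_0$.}
\medskip

We first linearize about droplets bounded by streamlines and solve the problem of one corner. We then pass to whole cells and to finite $\Pe$. Equation~(\ref{ch}) at finite $\xi$ is treated at the end.

\medskip
{\it Streamline droplets.} Just inside the boundary of a cell the streamlines are closed. We use as coordinates the enclosed area $a$ and the angle $\varphi\in\mathbb R/\mathbb Z$, which advances at rate $1/T(a)$, where $T$ is the period. The area element is $\dd a\dd\varphi$. Write the $k$th interface $\Sigma_k$ as $a=h_k(\varphi)$, and set $\Psi_k=\int^{h_k}\dd a/T$. Then (\ref{ms}) becomes
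\begin{equation}
\partial_th+\Pe\,\partial_\varphi\Psi=G(\Psi),\qquad G\dd\varphi=(V-\Pe\,\bm u\cdot\bm n)\dd l,
\label{aa}
\end{equation}
where $l$ is arclength. The map $G$ does not contain $\Pe$, and its total integral vanishes.

Suppose that each $\Sigma_k$ is a streamline, of period $T_k$. Let $s=T_k\varphi$ be the travel time, with a prime for $\mathrm d/\mathrm ds$. A perturbation $y$ of $\Psi$ is a normal displacement $\rho=y/|\bm u|$. It changes the curvature by
\[
\mathcal L\rho=-\partial_l^2\rho-\kappa^2\rho=-(gy')'+y\,\mathcal L|\bm u|^{-1},\qquad g=|\bm u|^{-3}.
\]
For a test function $f$ with harmonic extensions $f^\pm$, put $\Lambda^\pm f=\mp|\bm u|\partial_nf^\pm$. The diffusive part of $\int Gf\dd\varphi$ is $-\sum_\pm\int\nabla\mu^\pm\cdot\nabla f^\pm$.

If $f$ is carried along the normals, the variations of $\mu^\pm$ and $f^\pm$ have boundary values $\mathcal L\rho-\rho\partial_n\mu^\pm$ and $-\rho\partial_nf^\pm$. Each Dirichlet integral thus varies by
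\[
\int(\mathcal L\rho-\rho\partial_n\mu^\pm)\Lambda^\pm f\dd s\mp\int\rho\,\partial_l\kappa\,\partial_lf\dd l .
\]
The last terms cancel between the two sides, and we obtain
\begin{equation}
B(y,f)\equiv\int(DG\,y)f\dd\varphi=\sum_\pm\int[(gy')'-W^\pm y]\Lambda^\pm f\dd s+B_w+B_0,
\qquad W^\pm=\mathcal L\frac1{|\bm u|}-\frac{\partial_n\mu^\pm}{|\bm u|}.
\label{form}
\end{equation}
Here $B_w$ is the variation of $\int f\,\bm w\cdot\bm n\dd l$. The term $B_0$ accounts for $f$ being held fixed at given $\varphi$ rather than along the normals. It is the integral of $yf'$ against a real weight.

When $\omega T_k\in2\pi\mathbb Z$, let $y_k=e^{i\omega s}$ on $\Sigma_k$ and $y_k=0$ elsewhere. Define $B_{ik}(\omega)=B(y_k,\bar y_i)$, with indices restricted to such droplets. The frequency $\omega=0$ describes mass exchange, and $\omega\ne0$ describes changes of shape. The term $B_0$ affects only $\operatorname{Im}B_{kk}(\omega)$ for $\omega\neq0$, and will play no role.

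\medskip
{\it A single corner.} After rescaling, a streamline of a linear saddle flow in a sector of angle $2\beta<\pi$ is the hyperbola $z=\cosh(s+i\beta)$. Put
\[
J^2=\sinh^2s+\sin^2\beta,\qquad p=\sin\beta\cos\beta,\qquad b=\pi-\beta,\qquad \alpha=\frac{\pi}{2b}\in(\tfrac12,1).
\]
Then $|\bm u|=J$, $g=J^{-3}$, $\kappa=pg$ and $z\cdot\bm n=-p/J$.

Set $z=\cosh\zeta$ with $\zeta=s+i\eta$. Functions inside the hyperbola become functions on the strip $|\eta|<\beta$ that are even in $\zeta$. Functions outside become functions on $|\eta-\pi|<b$ that are even in $\zeta-i\pi$. With $d_-=\beta$ and $d_+=b$, the bounded harmonic extensions give
\[
\Lambda^\pm\cos\omega s=\omega\tanh(\omega d_\pm)\cos\omega s,\qquad
\Lambda^\pm\sin\omega s=\omega\coth(\omega d_\pm)\sin\omega s .
\]
The two sides therefore contribute to $-\re B(e^{i\omega s},e^{-i\omega s})$ the amounts
\begin{equation}
R^\pm(\omega)=\frac{\omega}{\sinh2\omega d_\pm}\int\Big[\omega^2g\,(\cosh2\omega d_\pm+\cos2\omega s)+W^\pm(\cosh2\omega d_\pm-\cos2\omega s)\Big]\dd s .
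\label{R}
\end{equation}

\noindent{\bf Lemma 1.} {\it For every $\beta\in(0,\pi/2)$ there is $c>0$ such that, for all $\omega\ne0$,}
\[
\int W^+\cosh\alpha s\dd s>0,\qquad R^+(\omega)\ge c\,\omega^2,\qquad R^-(\omega)\ge0 .
\]

Proof. A dilation changes $\kappa$ by $-\kappa$ and has normal component $-p/J$. Hence $p\mathcal LJ^{-1}=\kappa+(z\cdot\bm t)\partial_l\kappa$, where $\bm t$ is the unit tangent. With $m=\sinh s\cosh s$, this gives
\begin{equation}
\mathcal LJ^{-1}=g\,(1-3m^2/J^4),\qquad pW^\pm=\mu^\pm+z\cdot\nabla\mu^\pm .
\label{dil}
\end{equation}
The second formula extends $W^\pm$ as bounded harmonic functions. On the hyperbola they are $O(e^{-2|s|})$.

Consider the outside first. The values $\mu_0$ and $W_0$ on the midline $\eta=\pi$ are the convolutions of $\kappa$ and $W^+$ with $(2b\cosh\alpha s)^{-1}$. Since $\kappa$ is even and positive, $\mu_0$ is a positive superposition of the functions
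\[
\frac1{\cosh\alpha(s-s_1)}+\frac1{\cosh\alpha(s+s_1)}=\frac{2\cosh\alpha s\cosh\alpha s_1}{\cosh^2\alpha s+\sinh^2\alpha s_1}.
\]
For $s>0$ it follows that $\mu_0'/\mu_0\ge-\alpha\tanh\alpha s\ge-\alpha\tanh s$. Therefore
\begin{equation}
pW_0=\mu_0+\mu_0'\coth s\ge(1-\alpha)\mu_0>0 .
\label{mid}
\end{equation}
Multiplying by $e^{\alpha s}$ and letting $s\to\infty$ gives $\int W^+\cosh\alpha s\dd s\ge(1-\alpha)\int g\cosh\alpha s\dd s>0$.

The convolution kernel has Fourier transform $1/\cosh2\omega b$ at wavenumber $2\omega$. The $W^+$ integral in (\ref{R}) is thus $\cosh(2\omega b)\int W_0(1-\cos2\omega s)\dd s\ge0$. The remaining term gives $R^+\ge(\omega^2/b)\int g\cos^2\omega s\dd s\ge c\,\omega^2$.

For the inside, let $E=\cosh2\omega\beta-\cos2\omega s$ and
\[
S=2\left|\frac{\sin\omega\zeta}{\sinh\zeta}\right|^2=\frac{\cosh2\omega\eta-\cos2\omega s}{\sinh^2s+\sin^2\eta}.
\]
This function is subharmonic, decays exponentially, and equals $E/J^2$ at $\eta=\pm\beta$. Since $\mu^->0$, Green's formula on the strip yields
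\[
\int\frac{E\,\partial_n\mu^-}{J}\dd s=\int S\,\partial_\eta\mu^-\dd s\le\int\kappa\,\partial_\eta S\dd s
=\int g\left[\frac{2\omega p\sinh2\omega\beta}{J^2}-\frac{2p^2E}{J^4}\right]\dd s .
\]
At $\eta=\beta$ we have $\coth\zeta=(m-ip)/J^2$ and $g'=-3mg/J^2$, and
\[
g\left[1+\frac{2p^2-3m^2}{J^4}\right]=g|\coth\zeta|^2-\frac{g''}3 .
\]
Use (\ref{dil}) and integrate the $g''$ term by parts. The integral in $R^-$ is then at least
\begin{multline*}
\int g\Big[\omega^2(\cosh2\omega\beta+\cos2\omega s)+E|\coth\zeta|^2-\frac{2\omega}{J^2}(p\sinh2\omega\beta+m\sin2\omega s)\Big]\dd s\\
=2\int g\,\big|\omega\cos\omega\zeta-\coth\zeta\,\sin\omega\zeta\big|^2\dd s\ge0 .\qquad\square
\end{multline*}

\medskip
{\it Mass exchange.} Let $\Sigma_k$ be the streamline on which $\psi$ differs by $\delta_k^2\ll1$ from its value on the cell boundary. We drop the index on $\delta$ when discussing one cell. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of the $\delta_k$ and of $\omega$.

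Let $r$ be the distance to the nearest corner. By Morse's lemma, on $\Sigma_k$,
\[
r\gtrsim\delta,\qquad|\bm u|\asymp r,\qquad c\,\delta^2r^{-3}-C\le\kappa\le C(1+\delta^2r^{-3}),\qquad T_k\lesssim|\ln\delta| .
\]
On the scale $r$, the curve and its parametrization by $s$ have uniformly bounded derivatives. The Schauder, Harnack and Hopf estimates are therefore uniform on that scale.

Let $H$ be positive and harmonic outside the droplet in a fixed neighborhood of its cell, and zero on $\Sigma_k$. Normalize it to one at a fixed point outside the cell. We claim that, near a corner with exponent $\alpha$,
\begin{equation}
\partial_nH\asymp r^{\alpha-1},
\label{hm}
\end{equation}
while $\partial_nH\asymp1$ elsewhere.

To see this, take a complex coordinate $Z$ with origin inside the droplet, on the bisector, at a large multiple of $\delta$ from the corner. Let its negative axis point into the cell. On $\Sigma_k$ we have $|Z|\asymp r$ and $|\arg Z|=b+O(r+\delta/r)$. For large $C$ and small $r_0$, the harmonic functions
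\[
\mathcal H_\pm=\re\big[Z^\alpha\pm(C\delta^{1/2}Z^{\alpha-1/2}-Z^{\alpha+1/2})\big]
\]
then satisfy $\mathcal H_-\le0\le\mathcal H_+$ on the part of $\Sigma_k$ with $|Z|\le r_0$. On the outer arc $|Z|=r_0$, $\mathcal H_+$ is uniformly positive and $\mathcal H_-$ is negative near the ends. On that arc $H\lesssim1$ by Carleson's estimate for uniformly Lipschitz domains~\cite{pot}, and $H\gtrsim1$ away from the ends. The maximum principle gives $c\mathcal H_-\le H\le C'\mathcal H_+$, and the local estimates give (\ref{hm}).

Let $H_i$ be harmonic outside all droplets, equal to one on $\Sigma_i$ and zero on the others. Then $\sum_iH_i=1$. By Green's formula, droplet $i$ gains area at the rate
\[
F_i=\sum_{k\ne i}(e_{ik}-e_{ki}),\qquad e_{ik}=\int_{\Sigma_k}\kappa\,\partial_nH_i\dd l .
\]
The incompressible flow $\bm w$ does not contribute. If $\alpha_k$ is the smallest exponent of cell $k$, Eq.~(\ref{hm}) gives
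\begin{equation}
e_{ik}\asymp M_k\equiv\delta_k^{\alpha_k-1}\qquad(i\neq k).
\label{emit}
\end{equation}
Thus evaporation diverges as a droplet fills its cell, like $\delta^{-1/3}$ for a square.

We can now solve $F=0$. Write $F=Q(M)M$, where $Q_{ik}=e_{ik}/M_k\asymp1$ for $i\ne k$ and the columns of $Q$ sum to zero. By the Perron-Frobenius theorem, $Q$ has a unique null vector $\varpi(M)$ of unit sum. It is continuous in $M$, and its entries exceed a fixed $c>0$. For large $\Omega$, the map $x\mapsto\varpi(\Omega x)$ sends the set $\{x_k\ge c,\ \sum x_k=1\}$ into itself. Brouwer's theorem therefore gives zeros of $F$ with arbitrarily small $\delta_k$. Moreover, every zero with small $\delta_k$ is {\it balanced}, meaning $M_i\asymp M_k$ for all $i,k$.

\medskip
\noindent{\bf Lemma 2.} {\it For balanced and sufficiently small $\delta_k$,}
\begin{align}
&B_{ik}(0)>0\quad(i\ne k),\qquad\sum_iB_{ik}(0)=0,\label{mass}\\
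&\re B_{kk}(\omega)+\sum_{i\ne k}|B_{ik}(\omega)|<0\quad(\omega\ne0).\label{shape}
\end{align}

Proof. Applying (\ref{hm}) to the Green function shows that $|\mu|\lesssim\sum_iM_i\lesssim1/\delta_k$ at a fixed distance from the cells. The maximum principle extends this bound to a neighborhood of cell $k$. Consequently, on $\Sigma_k$,
\begin{equation}
|W^\pm|+g+|g'|\lesssim\delta^{-1}r^{-2}.
\label{W}
\end{equation}

Magnify a corner by $1/\delta$, and let $\varrho=\delta^{-1/8}$. Morse's lemma gives a map $z+O(\delta|z|^2)$ from the model hyperbola to $\Sigma_k$. For $|z|\le\varrho$ it preserves travel time, curvature and the logarithm of the speed, with their $s$ derivatives, up to $O(\delta\varrho)$. The transplanted model potentials have Laplacian $O(\delta\varrho)$.

Their difference from the true rescaled potentials is bounded on $|z|=\varrho$. By Beurling's estimate~\cite{pot}, this circle has harmonic measure $O(\varrho^{-1/4})$ seen from $|z|\lesssim\varrho^{1/2}$. In that region the difference is therefore
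\begin{equation}
O(\delta\varrho^3+\varrho^{-1/4})=O(\delta^{1/32}).
\label{err}
\end{equation}
Schauder estimates give the same bound for $|z|$ times its gradient. The same argument applies to the extensions of $\bar y_k$, uniformly for bounded $\omega$.

For $\omega=0$ we have $B_w=0$ and $B_{ik}(0)=\int_{\Sigma_k}W^+\partial_nH_i\dd l$. The columns thus sum to zero. Let $H$ be any function as in (\ref{hm}). Along subsequences, the magnified $\delta^{-\alpha}H$ converges to a positive harmonic function outside the hyperbola that vanishes on it. This domain is conformally a half-plane, so the limit is a multiple of $\cosh\alpha s\,\cos\alpha(\eta-\pi)$. By (\ref{hm}) the multiple is bounded below.

The bounds (\ref{hm}) and (\ref{W}) allow dominated convergence. By Lemma~1, each corner contributes at least $c\,\delta^{\alpha-3}$, while the rest of the curve contributes $O(\delta^{-1})$. Hence
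\begin{equation}
\int_{\Sigma_k}W^+\partial_nH\dd l>0
\label{pos}
\end{equation}
for small $\delta$, uniformly in $H$. This proves (\ref{mass}).

For $\omega\ne0$ we first bound the feedback. Up to sign, $\int f\,\bm w\cdot\bm n\dd l$ is $\chi$ times the double integral of the Stokeslet against $f\bm n\dd l$ and $\kappa\bm n\dd l=-\mathrm d\bm t$. The displacement $\bm X=\rho\bm n$ satisfies
\[
|\partial_l\bm X|\lesssim(1+|\omega|)\delta^{-2},\qquad\int|\partial_l^2\bm X|\dd l\lesssim(1+\omega^2)\delta^{-2}.
\]
Since arcs and chords are comparable, the first bound controls the variation of $\bm n\dd l$ and of the logarithmic kernel. The two bounds together control the variation of $\mathrm d\bm t$. Also $\int|\kappa|\dd l\lesssim1$, and the kernel is uniformly integrable in $l$. Thus $|B_w|\lesssim\chi(1+\omega^2)\delta^{-2}$.

Next, for $i\ne k$ the outer extension of $\bar y_i$ is bounded in modulus by $H_i$. Hence $|\Lambda^+\bar y_i|\dd s\le\partial_nH_i\dd l$ on $\Sigma_k$. Apply (\ref{hm}) to $\sum_{i\ne k}H_i\le1$, and use $\alpha>1/2$ and (\ref{W}). The diffusive parts of $|B_{ik}|$ then sum to $O((1+\omega^2)\delta^{-5/2})$.

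It remains to bound the diffusive part $D$ of $-\re B_{kk}$ from below. On a smooth curve, the Dirichlet-to-Neumann map is $|\partial_l|$ plus an operator of order zero~\cite{DN}. Applied on the scale $r$, with the extensions bounded by one, this gives $\Lambda^\pm\bar y_k=(|\omega|+O(1))\bar y_k$ uniformly. Hence $D\gtrsim|\omega|^3\delta^{-3}$ for $|\omega|$ above a fixed $\omega_0$.

For $|\omega|\le\omega_0$, Eqs.~(\ref{W}) and (\ref{err}) show that $\delta^3D$ is, up to $O(\delta^{1/32})$, a positive combination of the functions $R^++R^-$ of the corners. Each is evaluated at $\omega$ divided by the local strain rate. Lemma~1 gives
\[
D\ge\delta^{-3}(c\,\omega^2-C\delta^{1/32}).
\]
Since $|\omega|\ge2\pi/T_k\gtrsim1/|\ln\delta|$, the term $D$ dominates all the others. $\square$

\medskip
The Jacobian of $F$ with respect to the areas is $B(0)\mathsf T^{-1}$, where $\mathsf T=\operatorname{diag}(T_k)$. By (\ref{mass}) it generates an irreducible Markov chain. It has a simple zero eigenvalue with a positive eigenvector, and all its other eigenvalues have negative real part.

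The zeros of $F$ therefore form curves along which all areas increase together. Such a curve can be continued until one $\delta_k$ tends to zero, and then all do, by balance. So every total area in some interval $(A_c-\varepsilon,A_c)$ is attained at a zero $\Psi^*$ of $F$ where Lemma~2 holds. We fix this zero from now on.

\medskip
{\it Strong stirring.} We use the following standard facts~\cite{DN}. The map $G$ is smooth from $H^{10}$ to $H^7$. Its derivative is $-2|\mathrm d\varphi/\mathrm dl|^3|\partial_\varphi|^3$ plus terms of lower order, which include all couplings between droplets. It therefore satisfies G\aa rding's inequality
\begin{equation}
\re\langle DG\,y,y\rangle\le-c\|y\|_{H^{3/2}}^2+C\|y\|_{L^2}^2
\label{gar}
\end{equation}
uniformly near $\Psi^*$, and the linearization of (\ref{aa}) generates an analytic semigroup with compact resolvent.

We seek a solution of $\Pe\,\partial_\varphi\Psi-G(\Psi)=0$ with total area $A$. Let $\mathcal M$ be the linearization of these two conditions at $\Psi^*$. It has index zero from $H^{10}$ to $H^7_0\times\mathbb R$, where the subscript means zero total integral. In the scalar product of $H^{17/2}$ the $\Pe$ term drops out, so ellipticity gives
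\[
\|y\|_{H^{10}}\le C(\|\mathcal My\|+\|y\|_{L^2})
\]
uniformly in $\Pe$.

Suppose $\mathcal M$ had no uniformly bounded inverse as $\Pe\to\infty$. Normalized approximate null vectors would then converge to constants $(c_k)\ne0$ with $B(0)c=0$ and $\sum T_kc_k=0$. This contradicts the positivity of the null vector.

Because $F=0$, the function $\Psi^*+\Pe^{-1}\partial_\varphi^{-1}G(\Psi^*)$ is well defined, and it solves the problem up to $O(\Pe^{-1})$. The nonlinear terms do not contain $\Pe$. The contraction principle thus gives an exact steady state $\Psi=\Psi^*+O(\Pe^{-1})$.

Its eigenvalue problem at fixed total area is
\begin{equation}
\lambda\,T(h)\,y+\Pe\,\partial_\varphi y=DG(\Psi)\,y,\qquad\int T(h)\,y\dd\varphi=0 .
\label{ev}
\end{equation}
Suppose that $\re\lambda\ge0$ along a sequence $\Pe\to\infty$, and normalize $y$ in $L^2$. Testing with $\bar y$ and using (\ref{gar}) bounds $\re\lambda$, $\|y\|_{H^{3/2}}$ and $|\lambda|/\Pe$. Along a subsequence $\lambda/\Pe\to-i\omega$, and $y$ converges weakly in $H^{3/2}$ and strongly in $H^1$. Dividing (\ref{ev}) by $\Pe$ identifies the limit as $\sum_kc_ky_k\ne0$.

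If $\omega\ne0$, test (\ref{ev}) with $\bar y$ on $\Sigma_i$ alone and take the real part. The leading part of the form is negative, hence weakly upper semicontinuous, and the rest is compact. In the limit $0\le\re\sum_kB_{ik}c_k\bar c_i$, so
\[
0\le|c_i|\re B_{ii}(\omega)+\sum_{k\ne i}|B_{ik}(\omega)|\,|c_k| .
\]
Summing over $i$ contradicts (\ref{shape}).

If $\omega=0$, integrate (\ref{ev}) over each droplet. This shows that $\lambda$ is bounded, and that in the limit $\lambda\mathsf Tc=B(0)c$ with $\sum T_kc_k=0$. Hence $\re\lambda<0$, again a contradiction.

For large $\Pe$ the spectrum therefore lies strictly in the left half-plane. For a smooth equation whose linearization generates an analytic semigroup, this implies exponential stability in the graph norm~\cite{Lunardi}. We apply this to (\ref{aa}) on the hyperplane $\int h\dd\varphi=A$, which proves Theorem~1(i).

\medskip
{\it Passive periodic arrays.} Perturbations of the repeated state split into Bloch waves with $\bm q\in[-\pi,\pi]^2$. The exterior Dirichlet problem is coercive for every $\bm q$. The Bloch operator thus differs from $DG$ by lower-order terms that are holomorphic in $\bm q$ near the real domain. The matrices become
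\[
B_{ik}(\omega,\bm q)=\sum_{\bm j\in\mathbb Z^2}e^{i\bm q\cdot\bm j}B_{(i,\bm j),k}(\omega),
\]
where $(i,\bm j)$ labels the translates of droplet $i$. Lemma~2 holds for this infinite array. Indeed, $\mu$ is unchanged, (\ref{pos}) is uniform in $H$, and the off-diagonal bound used only $\sum H_i\le1$.

Repeat the argument after (\ref{ev}), now also letting $\bm q\ne0$ vary along the sequence. The case $\omega\ne0$ is excluded as before. For $\omega=0$, the equation $\lambda\mathsf Tc=B(0,\bm q)c$ and (\ref{mass}) imply
\begin{equation}
\re\lambda\sum_kT_k|c_k|\le-\sum_{k,\bm j}|c_k|(1-\cos\bm q\cdot\bm j)B_{(k,\bm j),k}(0)\le-c'|\bm q|^2\sum_k|c_k|
\label{bloch}
\end{equation}
with $c'>0$. Only sequences with $(\lambda,\bm q)\to0$ remain.

For $(\lambda,\bm q)$ in a fixed complex neighborhood of zero, split $y$ into its means $c_k$ and a remainder. By (\ref{gar}) and the same compactness argument, the zero-mean part of the equation determines the remainder uniquely at large $\Pe$, and the remainder tends to zero uniformly. What is left is a holomorphic $n\times n$ system converging uniformly to $\lambda\mathsf T-B(0,\bm q)$.

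Its determinant has a single small root $\lambda_{\Pe}(\bm q)$, which converges together with its derivatives. Area conservation gives $\lambda_{\Pe}(0)=0$, and reality makes $\re\lambda_{\Pe}$ even in $\bm q$. By (\ref{bloch}) the limiting Hessian of $\re\lambda_{\Pe}$ is negative definite. Hence $\re\lambda_{\Pe}(\bm q)<0$ on a fixed punctured neighborhood of zero, for all large $\Pe$. The resulting threshold does not involve $N$, which proves Theorem~1(ii).

Three consequences are worth noting. First, every volume fraction $\phi\in(0,1)$ can be arrested, including $\phi=1/2$. Take one square cell of $\sin x\sin y$, cut off $\psi$ just outside it, and repeat it with period $\sqrt{A/\phi}$. Equal droplets satisfy $F=0$ by symmetry. The constants in Lemma~2 stay uniform as $A\to\pi^2$, because the neighborhood of the cell is fixed and $|\mu|\le\max|\kappa|$.

Second, in terms of the shear rate $\gamma=U/\ell$, the condition $\Pe\ge\Pe_0$ reads
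\[
\ell\ge(\Pe_0/4)^{1/3}(\Gamma\sigma/\gamma)^{1/3}.
\]
A suitably scaled steady flow thus holds a passive mixture at a size proportional to $\gamma^{-1/3}$ in arbitrarily large boxes. This is the exponent associated with chaotic stirring~\cite{chaos}.

Third, strong shear alone does not stabilize the droplets. Place $n\ge2$ equal disks at the centers of circular vortices, with $\bm u\neq0$ on their boundaries. They are steady at every $\Pe$, and $W^+=-\kappa^2/|\bm u|<0$. The inequality in (\ref{mass}) is then reversed, so there are $n-1$ unstable eigenvalues. The reduction just described, carried out near these eigenvalues, shows that they persist at all large $\Pe$.

\medskip
{\it Cellular flow.} Finally we take $\psi=K^{-1}\sin Kx\sin Ky$ in the $2\pi$ box, as in Ref.~\cite{BBCV}. The cells have side $\ell=\pi/K$, and $K^2$ of them can be chosen disjoint. At large $\Pe$, Theorem~1 gives at least $\binom{K^2}{n}$ stable patterns with a common total area just below $n\ell^2$. They cannot attract all data, because straight interfaces along separatrices are steady solutions of (\ref{ms}).

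At finite $\xi$, however, a statement about all data does hold. With $\langle\cdot\rangle$ the spatial average, define the domain size as the inverse interface density,
\[
L^*=\sigma\Big/\liminf_{t\to\infty}\frac1t\int_0^te\dd t,\qquad
e=\Big\langle\tfrac14(1-\theta^2)^2+\tfrac12\xi^2|\nabla\theta|^2\Big\rangle .
\]

\noindent{\bf Theorem 2.} {\it Let $\xi K\le1/6$. There is $U_0(\xi,\Gamma,\nu,K)$ such that, for $U\ge U_0$, every smooth solution of (\ref{ch}) with $\langle\theta\rangle=0$, active or passive, has $L^*\le2\pi/K$.}
\medskip

The condition covers the value $\xi K=0.144$ used in Ref.~\cite{BBCV}. The uniform state remains unstable at every $U$, since a perturbation proportional to $\psi$ grows at the rate $2\Gamma K^2(1-2\xi^2K^2)$.

Proof. The function $\max(1-3\theta^2,0)$ has a primitive bounded by one. Integration by parts therefore gives
\[
\frac1{2\Gamma}\frac{\mathrm d\langle\theta^2\rangle}{\mathrm dt}+\xi^2\langle|\nabla^2\theta|^2\rangle=\langle(1-3\theta^2)|\nabla\theta|^2\rangle\le\langle|\nabla^2\theta|\rangle .
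\]
After a transient, $\langle\theta^2\rangle$ and the time average of $\|\theta\|_{H^2}^2$ are thus bounded independently of $U$ and of the data.

Suppose the theorem fails along a sequence $U\to\infty$. Take occupation measures over long late-time windows on which $e$ averages at most $\sigma/2\ell$. They are tight in $L^2$. Any limit $\mathcal P$ has a finite $H^2$ second moment and satisfies $\int e\dd\mathcal P\le\sigma/2\ell$.

Let $\mathcal S_\tau$ denote pure transport by $\bm u$. Tested against a smooth function, $\theta(t+\tau/U)-\mathcal S_\tau\theta(t)$ is bounded by $C\int_t^{t+\tau/U}(1+\|\theta\|_{H^2}^2)\dd t$. In the active case we use here that $\|\bm w\|_{L^2}\le C\|\nabla\theta\|_{L^4}^2$. The time average of this bound is $O(1/U)$, so $\mathcal P$ is invariant under $\mathcal S_\tau$.

In each cell,
\[
\partial_a\mathcal S_\tau\theta=\mathcal S_\tau\big(\partial_a\theta-\tau\,\partial_a(T^{-1})\,\partial_\varphi\theta\big).
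\]
On a compact annulus, the $\mathcal P$-mean square of the left side does not depend on $\tau$. The period $T$ is analytic and nonconstant. Letting $\tau\to\infty$ therefore gives $\partial_\varphi\theta=0$ almost surely. Being continuous, such a $\theta$ takes a single value $\theta_s$ on the connected network of separatrices.

For a level $v\in(-1,1)$, consider the set $\{\theta>v\}$ if $v>\theta_s$, and $\{\theta<v\}$ if $v<\theta_s$. It splits into pieces lying inside the cells. By the isoperimetric inequality, its perimeter is at least $2\sqrt\pi/\ell$ times its area. Now average the pointwise bound
\[
1+\theta\le2\cdot\bm1_{\theta>v}+\frac{|1-\theta^2|}{1-v},
\]
or its mirror image, and use $\langle|1-\theta^2|\rangle\le2\sqrt e$. The set has area fraction at least $\frac12-\sqrt e/(1-|v|)$. The Modica-Mortola inequality~\cite{Modica} and the coarea formula yield
\[
e\ge\frac{\xi}{\sqrt2}\,\frac{2\sqrt\pi}{\ell}\int_{-1}^1(1-v^2)\Big(\frac12-\frac{\sqrt e}{1-|v|}\Big)\dd v
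=\frac{\sqrt\pi\,\sigma}{\ell}\Big(1-\frac92\sqrt e\Big).
\]
If $e\le\sigma/2\ell$, then $e<0.0251$ because $\xi K\le1/6$, and the right side exceeds $\sigma/2\ell$. Hence $e>\sigma/2\ell$ almost surely, which is a contradiction. $\square$

\medskip
To summarize, the arrest by steady flows seen numerically in Ref.~\cite{BBCV} can be proved to last for all time, and it survives viscous feedback. For the droplet states constructed here its cause is the sharpening of streamlines at hyperbolic points, which acts at every corner angle.

The results have limits. Theorem~1 concerns sharp interfaces and local stability, with a basin that may depend on the box. Theorem~2 allows all initial data and finite $\xi$, but its threshold depends on $\xi$ and on the number of cells, and it bounds $L^*$ only from above. Neither threshold is explicit. Fluid inertia and the exponents near $-0.28$ measured in Ref.~\cite{BBCV} are not addressed.

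\end{document}
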